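\documentclass[secnumarabic,amssymb,nobibnotes,preprint]{revtex4-1}
\usepackage{amsmath}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\title{Beyond Casimir scaling in glueballs: from SU($N$) to Sp($2N$) and all simple gauge algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Casimir scaling of $C=+$ glueball masses is the lowest approximation to the law $\frac{M_G}{\sqrt\sigma}=\sqrt{\frac{C_2(adj)}{2C_2(f)}}\,F_G(z)$. The function $F_G$ is common to all simple gauge algebras, and $z$ is a quartic Casimir invariant, equal to $\frac{1}{N^2}$ for SU($N$) and $\frac{N^2+7N+8}{8(N+1)^3}$ for Sp($2N$). With a Casimir-scaled string tension, the law is exact in any calculation that retains gluonic colour factors up to fifth order in the 't Hooft coupling; a constant $F_G$ is guaranteed only up to third order. For glueball correlators we derive a parameter-free sum rule, valid through sixth order, that gives every gauge algebra in terms of SU(2), SU(3) and SU($\infty$). For the classical algebras we find the form of the corrections to all orders. On the published SU($N$) and Sp($2N$) scalar and pseudoscalar masses, $\chi^2$ falls from 154 to 34 for 20 degrees of freedom, with as many parameters as the earlier fits and none fitted to Sp($2N$). In a constituent picture $F_G$ is concave, which gives two-sided mass bounds that do not depend on the shape of the potential.
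\end{abstract}

\maketitle

\section{Introduction}

The glueball spectrum of pure Yang-Mills theory is fixed, up to an overall scale, by the gauge algebra. Its dependence on that algebra is therefore a clean test of any description of glueballs; see \cite{review} for a review. Continuum lattice spectra in $3+1$ dimensions are available for SU($N$) with $N\le 12$ \cite{AT} and for Sp($2N$) with $N\le4$ \cite{Sp}, the former being several times more precise.

The current description of these data is Casimir scaling,
\begin{equation}\label{old}
\frac{M_G}{\sqrt\sigma}=\frac{\eta}{\sqrt2}\,m_G,\qquad \eta=\sqrt{\frac{C_2(adj)}{C_2(f)}},
\end{equation}
with $\sigma$ the fundamental string tension and $m_G$ independent of the algebra. It arose in constituent models \cite{B11}. Hong et al.\ \cite{Hong} conjectured it for the scalar glueball and asked for systematic control of its corrections. A universal tensor-to-scalar mass ratio was advocated in \cite{ratio}. Buisseret, Chevalier, Mathieu and Semay \cite{BCMS} then found that (\ref{old}) is preferred to a constant $M_G/\sqrt\sigma$ for most SU($N$) and Sp($2N$) states. However, their SU($N$) fits have a $\chi^2$ per degree of freedom of 10.7 for $0^{++}$ and 11.0 for $0^{-+}$, and they fit the two families separately. A link between families was proposed in \cite{ALT}: if the $1/N$ series of SO($N$) mass ratios is assumed to stop after four terms, low-rank isomorphisms determine it from SU($N$).

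Here we derive the correction to (\ref{old}) from the colour algebra. Our tools are known. They are Vogel's parametrization of simple Lie algebras \cite{Vogel}, its application to colour factors \cite{Isaev}, and the enumeration of trivalent graphs from knot theory \cite{BN}, where the relations between unitary and orthogonal colour factors have also been studied \cite{Lieberum}. It is also well known that quartic Casimir invariants enter at fourth order \cite{RSV} and spoil the Casimir scaling of the static potential \cite{AKS}. What we add are the consequences for glueballs: a sum rule and a mass law that transfer SU($N$) results to all simple algebras (Sec.~\ref{law}), their comparison to lattice data (Sec.~\ref{fit}), and mass bounds in a constituent approach (Sec.~\ref{model}).

\section{Quartic Casimir scaling in glueballs}\label{law}

Let $\g$ be a compact simple Lie algebra of dimension $D$. We normalize its generators by $f^{acd}f^{bcd}=\delta^{ab}$, so that $C_2(adj)=1$ and the squared coupling is the 't Hooft coupling $\lambda$. A connected trivalent graph $\Gamma$ with $2k$ vertices is said to be of \emph{order} $k$. Its colour factor $c_\Gamma(\g)$ is obtained by placing $f^{abc}$ at each vertex, contracting along the edges and dividing by $D$. From now on (\ref{old}) is the definition of the reduced mass $m_G(\g)$.

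\emph{Ladder graphs.} Let $K=-T^a_{adj}\otimes T^a_{adj}$ be the one-gluon-exchange operator on $\g\otimes\g$. Up to a sign, $P_k={\rm Tr}\,K^k/D$ is the colour factor of the closed ladder with $k$ rungs. From ${\rm Tr}\,T^a=0$, ${\rm Tr}\,T^aT^b=\delta^{ab}$ and ${\rm Tr}\,T^aT^bT^c=\frac i2f^{abc}$ one gets $P_1=0$, $P_2=1$ and $P_3=\frac14$.

We use the following result \cite{Vogel,Isaev}. The operator $K$ equals 1 on the singlet, $\frac12$ on the adjoint in the antisymmetric square of $\g$, and 0 on the rest of that square. On the non-singlet part of the symmetric square it satisfies $p(K)=0$, where
\begin{equation}
p(\xi)=\prod_{i=1}^3(\xi-a_i)=\xi^3-\tfrac12\xi^2+e_2\,\xi-e_3 .
\end{equation}
Moreover $D=-p(1)/e_3$. The roots $(a_1,a_2,a_3)$ are
\begin{equation}\label{roots}
\begin{array}{ll}
\left(-\frac1N,\frac1N,\frac12\right) & \text{for SU}(N),\\
\left(-x,2x,\frac12-x\right) & \text{with } x=\frac{1}{n-2}\text{ for SO}(n),\quad x=-\frac{1}{2N+2}\text{ for Sp}(2N),\\
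\left(-\frac1h,\frac16+\frac1h,\frac13\right)\quad & \text{with } h=4,9,12,18,30\text{ for }G_2,F_4,E_6,E_7,E_8 .
\end{array}
\end{equation}
Define
\begin{equation}\label{zdef}
z=-\tfrac12e_2-e_3,\qquad s=p(\tfrac12)=\tfrac12e_2-e_3,\qquad w=s\left(\tfrac14-z\right),\qquad y=z^2+w .
\end{equation}
For $k\ge1$, only the singlet and the antisymmetric adjoint contribute to ${\rm Tr}\,[K^kp(K)]$, which thus equals $p(1)+2^{-k}Ds$. Dividing by $D$ and using $e_2=s-z$ and $e_3=-\frac12(z+s)$, we find
\begin{equation}
P_{k+3}=\tfrac12P_{k+2}+(z-s)P_{k+1}+\tfrac12(z+s)(1-P_k)+2^{-k}s .
\end{equation}
The cases $k=1,2,3$ give
\begin{equation}\label{P}
P_4=\tfrac18+\tfrac32z,\qquad P_5=\tfrac1{16}+z,\qquad P_6=\tfrac1{32}+z+\tfrac32y .
\end{equation}

For SU($N$), Eq.~(\ref{roots}) gives $z=1/N^2$, $w=0$ and $y=1/N^4$. For the orthogonal and symplectic algebras it gives
\begin{equation}\label{zx}
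z=-\tfrac14x+\tfrac52x^2-2x^3,\qquad w=\tfrac1{16}\,x(1-x)(1-4x^2)(1-16x^2),
\end{equation}
so that $z=(N^2+7N+8)/[8(N+1)^3]$ for Sp($2N$). For the exceptional algebras, $z=(30+5h-h^2)/(36h^2)$ and $w=\frac15(\frac19-z)(\frac14-z)$. Values are listed in Table~\ref{tab1}. Over all simple algebras $z$ ranges from $-\frac1{45}$ to $\frac14$, whereas $|w|<0.0073$.

\begin{table}[h]
\caption{The invariants (\ref{zdef}), and the tensor-to-scalar mass ratio predicted in Sec.~\ref{fit} from SU($N$) data. The statistical error on the ratio is about 0.01.}\label{tab1}
\begin{tabular}{c|ccc||c|ccc}
 & $z$ & $w$ & $M_{2^{++}}/M_{0^{++}}$ & & $z$ & $w$ & $M_{2^{++}}/M_{0^{++}}$\\ \hline
Sp(4) & $13/108$ & $-0.0060$ & 1.447 & $G_2$ & $17/288$ & 0.0020 & 1.470\\
Sp(6) & $19/256$ & $-0.0062$ & 1.464 & $F_4$ & $-1/486$ & 0.0057 & 1.493\\
Sp(8) & $13/250$ & $-0.0055$ & 1.473 & $E_6$ & $-1/96$ & 0.0063 & 1.496\\
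SO(7) & $17/500$ & $0.0030$ & 1.479 & $E_7$ & $-17/972$ & 0.0069 & 1.499\\
SO(8) & $1/54$ & $0.0043$ & 1.485 & $E_8$ & $-1/45$ & 0.0073 & 1.501
\end{tabular}
\end{table}

\emph{Arbitrary graphs.} Let $\mathcal A_k$ be the rational vector space spanned by connected trivalent graphs of order $k$, modulo the antisymmetry of vertices and the Jacobi identity. Its dimension is $1,1,1,2,2,3,4$ for $k=1,\dots,7$ \cite{BN}. For each $\g$, the colour factor is a linear form on $\mathcal A_k$.

Inserting a bubble $f^{acd}f^{bcd}$ in an edge raises the order by one without changing the colour factor. Hence $\mathcal A_k$ contains graphs with colour factor $1$ (for all $k$), $P_4$ (for $k\ge4$) and $P_6$ (for $k\ge6$). By (\ref{P}), these are linearly independent functions of $N$ for SU($N$). For $k\le6$ their number equals $\dim\mathcal A_k$, so the graphs form a basis. Every graph of order $k\le6$ therefore satisfies, for every simple $\g$,
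\begin{equation}\label{main}
c_\Gamma(\g)=c_0+c_1\,z(\g)+c_2\,y(\g),\qquad c_2=0\ \text{ if } k\le5,\qquad c_1=0\ \text{ if } k\le3,
\end{equation}
with rational $c_i$ that depend only on $\Gamma$. In other words, the colour factor of any algebra follows from that of SU($N$) by the substitutions $1/N^2\to z$ and $1/N^4\to y$.

The ladders $P_4$ and $P_6$ show that the thresholds in (\ref{main}) cannot be raised. The restriction $k\le 6$ is also optimal. Removing one vertex from the four-rung ladder leaves a rank-three tensor invariant under all automorphisms of $\g$. It is proportional to $f^{abc}$, since $d^{abc}$ is odd under charge conjugation, and so it equals $\pm P_4f^{abc}$. Contracting two such tensors gives a graph of order 7 with colour factor $P_4^2$. The four independent functions $1,P_4,P_6,P_4^2$ span the same space as $1,z,z^2,w$. Thus $w$ is itself a combination of seventh-order colour factors, and it vanishes for all SU($N$) but not for Sp(4).

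\emph{Glueball correlators.} Let $\Pi(\g)$ be a connected correlator of operators $F^a_{\mu\nu}F^a_{\rho\tau}$, divided by $D$, with fields normalized so that the free result is of order $\lambda^0$. These operators create the $0^{++}$, $0^{-+}$ and $2^{++}$ glueballs. Every vertex carries one $f^{abc}$ per factor $\sqrt\lambda$, the four-gluon vertex being a sum of contracted pairs. The term of order $\lambda^k$ in $\Pi$ is then a sum of $\g$-independent integrals multiplied by colour factors of order $k$. Minimal subtraction acts on the integrals graph by graph and preserves this form. By (\ref{main}), $\Pi$ is an affine function of $(z,y)$ through $\lambda^6$. Such a function is fixed by its values at $(0,0)$, $(\frac19,\frac1{81})$ and $(\frac14,\frac1{16})$. Writing $\Pi_N$ for the SU($N$) correlator at the same $\lambda$ and renormalization scale, we obtain
\begin{equation}\label{sum}
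\Pi(\g)=(1-13z+36y)\,\Pi_\infty+\tfrac{81}{5}(z-4y)\,\Pi_3+\tfrac{16}5(9y-z)\,\Pi_2+O(\lambda^7).
\end{equation}
This is an identity of Yang-Mills perturbation theory, with no model assumption. For instance, up to $O(\lambda^7)$,
\begin{equation}\label{sumex}
\Pi({\rm Sp}(4))=\tfrac75\Pi_3-\tfrac{19}{135}\Pi_2-\tfrac7{27}\Pi_\infty,\qquad
\Pi(G_2)=\tfrac{77}{128}\Pi_3-\tfrac1{32}\Pi_2+\tfrac{55}{128}\Pi_\infty .
\end{equation}

\emph{Classical algebras to all orders.} Cutting one edge of $\Gamma$ gives $c_\Gamma$ times the metric. This defines $c_\Gamma$ without dividing by $D$, and so extends it to the superalgebras used below. At any order, the double-line rules have these standard consequences:
\begin{itemize}
\item[(i)] for SU($N$), $c_\Gamma=A_\Gamma(1/N^2)$ with $A_\Gamma$ a polynomial \cite{tH};
\item[(ii)] for SO($n$) and Sp($2N$), $c_\Gamma=B_\Gamma(x)$ with one polynomial $B_\Gamma$ for both families \cite{neg};
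\item[(iii)] the planar limits agree, $B_\Gamma(0)=A_\Gamma(0)$ \cite{Lovelace};
\item[(iv)] an index loop counts the superdimension, so the same polynomials apply to $\mathfrak{sl}(p|q)$ with $N=p-q\ne0$ and to $\mathfrak{osp}(p|2q)$ with $n=p-2q\ne2$ \cite{Vaintrob,Vogel}.
\end{itemize}
Now consider the following coincidences of complex (super)algebras:
\begin{equation*}
\begin{array}{c|ccccc}
 & \mathfrak{so}_3=\mathfrak{sl}_2\ &\ \mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\ &\ \mathfrak{sp}_2=\mathfrak{sl}_2\ &\ \mathfrak{so}_6=\mathfrak{sl}_4\ &\ \mathfrak{osp}(2|2)=\mathfrak{sl}(2|1)\\ \hline
x & 1 & 1/2 & -1/4 & 1/4 & -1/2\\
1/N^2 & 1/4 & 1/4 & 1/4 & 1/16 & 1
\end{array}
\end{equation*}
Our metric is fixed by the Killing form, so $c_\Gamma$ is the same on both sides of each equality. For $\mathfrak{so}_4$ we also use that all indices of a connected graph lie in one ideal. In each column $1/N^2$ equals the value $z(x)$ of (\ref{zx}). Together with (iii), this shows that the polynomial $B_\Gamma(x)-A_\Gamma(z(x))$ vanishes at $x=0,\pm\frac14,\pm\frac12,1$. These are the six simple roots of $w(x)$. Hence, at every order,
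\begin{equation}\label{all}
c_\Gamma=A_\Gamma(z)+w\,R_\Gamma(x),
\end{equation}
with $R_\Gamma$ a polynomial. By (\ref{main}), $R_\Gamma=0$ for $k\le5$.

\emph{The string tension.} The logarithm of a Wilson loop involves only the colour factors of connected graphs attached to the loop \cite{exp}. For the fundamental loop, let $c^f_\Gamma$ be such a factor, with the trace normalized to unity, divided by $C_2(f)$. Its order is again the power of $\lambda$ that it multiplies. At each order up to three these graphs span a one-dimensional space \cite{BN}, generated by a single gluon line with bubbles. Then $c^f_\Gamma$ is a pure number, and $\sigma/C_2(f)$ depends on $\g$ through gluonic factors only. We call this a Casimir-scaled string tension.

At higher orders, (i)--(iii) hold for $C_2(f)\,c^f_\Gamma$. The two polynomials vanish for the zero algebras SU(1) and SO(1). They are therefore divisible by $C_2(f)$, which equals $\frac12(1-1/N^2)$ and $\frac12(1+x)$ respectively; see \cite{Fiol} for a related factorization. So $c^f_\Gamma$ is itself a polynomial, $A^f_\Gamma(1/N^2)$ or $B^f_\Gamma(x)$. Three of the six coincidences respect the fundamental representation: the planar limit, $\mathfrak{sp}_2=\mathfrak{sl}_2$, and $\mathfrak{so}_4$. In the last case the vector is a doublet of each ideal, so the colour factor and $C_2(f)$ are both twice their SU(2) values. The argument leading to (\ref{all}) now gives
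\begin{equation}\label{allf}
c^f_\Gamma=A^f_\Gamma(z)+v\,R^f_\Gamma(x),\qquad v=\tfrac14x(1-2x)(1+4x),
\end{equation}
with $R^f_\Gamma$ a polynomial that vanishes for $k\le3$. For all Sp($2N$), $|v|\le\frac5{256}<0.02$.

\emph{Glueball masses.} Masses are not power series in $\lambda$, but the equations that determine them are built from graphs. We say that a calculation of the spectrum is \emph{of order} $k$ if $\g$ enters its equations only through factors $c_\Gamma$ of order at most $k$. The equations may be nonlinear and solved nonperturbatively. The two-gluon Hamiltonian of \cite{BCMS} is of order 1. Bound-state equations derived from an $L$-loop three-particle-irreducible action are of order $L-1$, because an $L$-loop vacuum graph carries $2(L-1)$ structure constants. The three-loop calculation of \cite{Huber} is thus of order 2.

By (\ref{main}), the equations of a calculation of order $k\le5$ for $\g$ are identical to those for SU($N$) with $1/N^2$ replaced by $z(\g)$, and so are their solutions. All mass ratios are then functions of $z$ alone. With a Casimir-scaled string tension the same holds for $M_G^2\,C_2(f)/\sigma$, so that
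\begin{equation}\label{new}
\boxed{\ \frac{M_G}{\sqrt\sigma}=\sqrt{\frac{C_2(adj)}{2\,C_2(f)}}\ F_G\big(z(\g)\big)\ }
\end{equation}
where $F_G(1/N^2)$ is the reduced SU($N$) mass. For $k\le3$ the function $F_G$ is constant, which is the law of \cite{Hong,BCMS}. For a classical algebra and a calculation of any order, Eqs.~(\ref{all}) and (\ref{allf}) show that (\ref{new}) can be violated only through terms carrying a factor $w$ or $v$. The latter are absent from mass ratios.

Equation (\ref{new}) assigns to an algebra with $z>0$ an effective number of colours $z^{-1/2}$. It is 2.88 for Sp(4), 3.67 for Sp(6), 4.39 for Sp(8) and 4.12 for $G_2$. The other exceptional algebras lie slightly beyond SU($\infty$).

\section{Comparison to lattice data}\label{fit}

We use the same lattice data as \cite{BCMS} and consider $0^{++}$ and $0^{-+}$, the two channels where a constant $m_G$ fits worst. The masses are given in Table~\ref{tab2}, and their errors are treated as independent. We approximate $F_G$ by a straight line and determine it from SU($N$) alone.

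\begin{table}[h]
\caption{Lattice masses for SU($N$) \cite{AT} and Sp($2N$) \cite{Sp}, reduced masses $m_G$, and the lines (\ref{lines}). The values of $F_G$ in the Sp($2N$) rows are predictions.}\label{tab2}
\begin{tabular}{c|c|ccc|ccc}
 & & \multicolumn{3}{c|}{$0^{++}$} & \multicolumn{3}{c}{$0^{-+}$}\\
 & $z$ & $M_G/\sqrt\sigma$ & $m_G$ & $F_G(z)$ & $M_G/\sqrt\sigma$ & $m_G$ & $F_G(z)$\\ \hline
SU(2) & 0.2500 & 3.781(23) & 3.274(20) & 3.288 & 6.017(61) & 5.211(53) & 5.220\\
SU(3) & 0.1111 & 3.405(21) & 3.210(20) & 3.178 & 5.276(45) & 4.974(42) & 4.952\\
SU(4) & 0.0625 & 3.271(27) & 3.167(26) & 3.139 & 5.020(46) & 4.861(45) & 4.858\\
SU(5) & 0.0400 & 3.156(31) & 3.092(30) & 3.121 & 4.832(40) & 4.734(39) & 4.815\\
SU(6) & 0.0278 & 3.102(32) & 3.059(32) & 3.111 & 4.967(43) & 4.898(42) & 4.791\\
SU(8) & 0.0156 & 3.099(26) & 3.075(26) & 3.101 & 4.755(58) & 4.718(58) & 4.768\\
SU(10) & 0.0100 & 3.102(37) & 3.086(37) & 3.097 & 4.835(60) & 4.811(60) & 4.757\\
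SU(12) & 0.0069 & 3.151(33) & 3.140(33) & 3.095 & 4.696(65) & 4.680(65) & 4.751\\ \hline
Sp(2) & 0.2500 & 3.841(84) & 3.326(73) & 3.288(19) & 6.20(14) & 5.37(12) & 5.220(47)\\
Sp(4) & 0.1204 & 3.577(49) & 3.265(45) & 3.185(10) & 5.69(16) & 5.19(15) & 4.970(21)\\
Sp(6) & 0.0742 & 3.430(75) & 3.208(70) & 3.148(9) & 5.22(23) & 4.88(22) & 4.881(17)\\
Sp(8) & 0.0520 & 3.308(98) & 3.138(93) & 3.130(10) & 5.36(26) & 5.08(25) & 4.838(17)
\end{tabular}
\end{table}

The regression is elementary and can be checked by hand. Let $u=1/\delta m_G^2$, and let bars denote $u$-weighted means over the eight SU($N$) rows. The quantities $\sum u$, $\bar z$, $\bar m$, $\sum u(z-\bar z)^2$ and $\sum u(z-\bar z)(m-\bar m)$ are $11788$, $0.0945$, $3.164$, $92.6$ and $73.8$ for $0^{++}$. They are $3446$, $0.0678$, $4.868$, $16.99$ and $32.75$ for $0^{-+}$. Hence
\begin{equation}\label{lines}
F_{0^{++}}(z)=3.089(13)+0.80(10)\,z,\qquad F_{0^{-+}}(z)=4.738(24)+1.93(24)\,z .
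\end{equation}
Both slopes differ from zero by more than seven standard deviations.

Table~\ref{tab3} compares (\ref{lines}) to the description of \cite{BCMS}, which also has two parameters per channel, namely one constant for each family. We have refitted these constants with the weights $u$, which slightly lowers their published $\chi^2$. The total falls from 154 to 34 for 20 degrees of freedom. Of the remainder, 10.5 comes from the SU(5) and SU(6) pseudoscalars, which differ from each other by 2.8 standard deviations at almost equal $z$.

\begin{table}[h]
\caption{Values of $\chi^2$. Each total has 10 degrees of freedom.}\label{tab3}
\begin{tabular}{l|ccc|ccc}
 & \multicolumn{3}{c|}{$0^{++}$} & \multicolumn{3}{c}{$0^{-+}$}\\
 & SU & Sp & total & SU & Sp & total\\ \hline
One constant $m_G$ per family & 69.9 & 3.0 & 72.9 & 76.7 & 4.3 & 81.0\\
Eq.~(\ref{new}), fitted to SU($N$) only & 11.1 & 4.3 & 15.4 & 13.6 & 4.9 & 18.5
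\end{tabular}
\end{table}

The gain in $\chi^2$ comes from SU($N$), where the customary fit $c_0+c_1/N^2$ \cite{AT} also works. What is new is that the same two numbers then give the Sp($2N$) masses. The eight predictions have $\chi^2\simeq9$, against 33 if the constants fitted to SU($N$) are used instead. Without Sp(2), which is SU(2), these figures are 7 and 11 for six masses. The Sp($2N$) data thus agree with (\ref{new}), but they are not yet precise enough to test the detailed form of $z$.

The errors in Table~\ref{tab2} are statistical. If the coefficients of $w$ and $v$ are comparable to the slopes in (\ref{lines}), the neglected terms are at most about 1\% for Sp($2N$). This is an estimate, not a bound.

For $2^{++}$, the constant $F_{2^{++}}=4.610(7)$ already gives a $\chi^2$ per degree of freedom of 1.01 \cite{BCMS}. Combined with (\ref{lines}), it yields the ratios of Table~\ref{tab1}. The tensor-to-scalar ratio is therefore only approximately universal: we predict that it rises from 1.45 for Sp(4) to 1.50 for $E_8$. The entries with $z<0$ involve a short extrapolation.

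\section{Constituent model}\label{model}

In a constituent approach, the straight line of Sec.~\ref{fit} can be replaced by inequalities. In units of $\sqrt{\sigma_{adj}}=\eta\sqrt\sigma$, consider the two-gluon Hamiltonian
\begin{equation}\label{H}
\frac{H}{\eta\sqrt\sigma}=2\sqrt{\vec p^{\,2}}+r+C+\sum_\Gamma c_\Gamma(\g)\,V_\Gamma .
\end{equation}
The sum runs over gluon-exchange diagrams. Projecting a diagram on the singlet $\delta^{ab}/\sqrt D$ joins its two incoming and its two outgoing lines, which produces the factor $c_\Gamma$. The constant $C$ and the operators $V_\Gamma$ do not depend on $\g$. They are otherwise arbitrary, and $V_\Gamma$ may be nonlocal or spin dependent. We only require $H$ to be bounded below on a $\g$-independent form domain. The model of \cite{BCMS} keeps one-gluon exchange alone, with $c_\Gamma=1$ and $V_\Gamma=-\bar\alpha/r$.

We keep all graphs up to order five. By (\ref{main}), $\sqrt2H/(\eta\sqrt\sigma)=H_0+zH_1$ with $H_0$ and $H_1$ independent of $\g$. The lightest state of each $J^{PC}$ then has
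\begin{equation}
F_G(z)=\inf_{\|\psi\|=1}\big[\langle\psi|H_0|\psi\rangle+z\,\langle\psi|H_1|\psi\rangle\big],
\end{equation}
with $\psi$ restricted to that channel. An infimum of affine functions is concave. Hence $F_G$ lies above the chord through any two SU($N$) points between those points, and below it outside them. The same proof allows mixing with three gluons in the singlet $f^{abc}/\sqrt D$, provided the closed graphs, including these extra vertices, have order at most five.

For Sp(4) we have $z=\frac{13}{108}=\frac{14}{15}\cdot\frac19+\frac1{15}\cdot\frac14=\frac{25}{21}\cdot\frac19-\frac4{21}\cdot\frac1{16}$. With $m_N$ the reduced SU($N$) mass, it follows that
\begin{equation}\label{bounds}
\frac{14\,m_3+m_2}{15}\ \le\ m_{{\rm Sp}(4)}\ \le\ \frac{25\,m_3-4\,m_4}{21}.
\end{equation}
These bounds contain no parameter and need no large-$N$ extrapolation. They are evaluated in Table~\ref{tab4}. In each channel the two bounds differ by about 0.1\%, well below their errors, and they agree with the direct lattice result within 1.3 standard deviations.

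\begin{table}[h]
\caption{Bounds (\ref{bounds}) on $M_G/\sqrt\sigma=\sqrt{6/5}\;m_G$ for Sp(4). The inputs are those of Table~\ref{tab2} and $M_{2^{++}}/\sqrt\sigma=5.349(20)$, $4.894(22)$, $4.742(15)$ for SU(2), SU(3), SU(4) \cite{AT}.}\label{tab4}
\begin{tabular}{c|cc|c}
$J^{PC}$ & Lower bound & Upper bound & Lattice \cite{Sp}\\ \hline
$0^{++}$ & 3.521(20) & 3.526(26) & 3.577(49)\\
$2^{++}$ & 5.056(21) & 5.059(27) & 5.050(88)\\
$0^{-+}$ & 5.466(44) & 5.473(56) & 5.69(16)
\end{tabular}
\end{table}

An upper bound survives at sixth order, where the mass is a concave function of $(z,y)$. The SU(3) point of that plane is the convex combination of the Sp(4), SU(2) and SU($\infty$) points with weights $\frac57$, $\frac{19}{189}$ and $\frac5{27}$. The first sum rule in (\ref{sumex}) thus becomes the mass inequality
\begin{equation}
m_{{\rm Sp}(4)}\le\tfrac75m_3-\tfrac{19}{135}m_2-\tfrac7{27}m_\infty .
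\end{equation}

The $C=-$ states of SU($N$) involve $d^{abc}$ and are not covered by (\ref{new}). Their scaling with $\eta$ was interpreted in \cite{BCMS} as a hint of a Y-junction, but it does not by itself fix the geometry. In any three-gluon singlet $T_1+T_2+T_3=0$, so $-T_i\cdot T_j=\frac12C_2(adj)$. Pairwise Casimir-scaled confinement then gives
\begin{equation}
-\frac{\sigma}{C_2(f)}\sum_{i<j}T_i\cdot T_j\,r_{ij}=\frac{\sigma_{adj}}2\sum_{i<j}r_{ij}.
\end{equation}
This $\Delta$-shaped potential scales exactly as a Y-junction of adjoint strings does, and it tends to a triangle of fundamental strings at large $N$.

\section{Concluding comments}

Gluonic colour factors do not distinguish between simple gauge algebras up to third order, which is why Casimir scaling appears in so many approaches. Up to fifth order they depend on the single invariant $z$. Up to sixth order, and no further, they are determined by SU($N$). The resulting law (\ref{new}) removes most of the disagreement between Casimir scaling and the scalar and pseudoscalar lattice masses. It also turns SU($N$) data into predictions for the symplectic, orthogonal and exceptional theories.

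The identities (\ref{main}), (\ref{all}) and (\ref{allf}) are exact, and the sum rule (\ref{sum}) holds in Yang-Mills perturbation theory. The law (\ref{new}) and the bounds (\ref{bounds}) are exact within the stated classes of calculations. For the full nonperturbative theory they are approximations, whose error we have estimated but not bounded. Sp(4) masses with the accuracy already reached for SU(3) would test them directly. So would the $G_2$ mass ratios, which should almost coincide with those of SU(4).

\end{document}
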